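# A SHORT PROOF OF LACKENBY'S CHARACTERISATION OF LARGE GROUPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A group is *large* if it has a finite index subgroup with a non-abelian free quotient. Lackenby [3] showed that the largeness of a finitely presented group can be recognised from the orders and ranks of its finite abelian sections. The purpose of this paper is to give a short proof of his theorem. We write $d(Q)$ for the least number of generators of a group $Q$.

**Theorem 1.1** (Lackenby). *A finitely presented group $G$ is large if and only if it has finite index subgroups $G_1\ge G_2\ge\cdots$, all normal in $G_1$, with the following properties:*

*(i) every quotient $G_i/G_{i+1}$ is abelian;*

*(ii) $\log[G_i:G_{i+1}]\,/\,[G:G_i]\to\infty$;*

*(iii) $\limsup_i\, d(G_i/G_{i+1})/[G:G_i]>0$.*

The substantial assertion is that such a series forces $G$ to be large. As in [3], this comes from a stronger statement about triples of subgroups, in which the lower quotient may be any finite group.

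**Theorem 1.2.** *Let $G$ be finitely presented, and let $H_i\trianglerighteq J_i\trianglerighteq K_i$ $(i\ge1)$ be finite index subgroups of $G$. Assume that*

*(i) every quotient $H_i/J_i$ is abelian;*

*(ii) $\log[H_i:J_i]\,/\,[G:H_i]\to\infty$;*

*(iii) $\limsup_i\, d(J_i/K_i)/[G:J_i]>0$.*

*Then infinitely many of the groups $K_i$ have a non-abelian free quotient.*

This is Theorem 1.2 of [3], except that we do not require the subgroups to be normal in $G$. Applied to $(H_i,J_i,K_i)=(G_i,G_{i+1},G_{i+2})$, it gives the 'if' part of Theorem 1.1. We will obtain it from a criterion involving a single triple.

**Theorem 1.3.** *Let $G=\langle S\mid R\rangle$ be a finite presentation whose relators have length at most $r$, where $r\geq 1$. Let $H\trianglerighteq J\trianglerighteq K$ be finite index subgroups of $G$, with $H/J$ abelian. Suppose that some positive integer $n$ satisfies*

$$[H:J]>n^{|S|[G:H]}\qquad\text{and}\qquad d(J/K)>1+\frac{2r|S|[G:J]}{n}.$$

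*Then $K$ has a non-abelian free quotient.*

The original proof of Theorem 1.2 estimates the width of a Cayley graph of $G/J$, and then sweeps out the corresponding 2-complex by a Morse function. It tracks the ranks of the pieces until it finds a level with enough rank on both sides. It ends by computing valences in the dual graph of the lifted decomposition. As far as we know, no other proof has been published.

We need none of these steps, because we make one cut, along a cocycle that is already non-trivial in cohomology. The first inequality of Theorem 1.3 yields such a cocycle with small support, on the 2-complex for $J$. The second inequality makes a graph containing this support lift to several components in the cover for $K$. Giving each component its own free generator defines the required homomorphism. Only covering space theory and Schreier's theorem on subgroups of free groups are used.

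Several ingredients have earlier sources. The pigeonhole argument on characters in Lemma 3.1 is that of Lubotzky and Weiss [7], and it also appears in Lemma 3.4 of [3]. Obtaining free quotients from disjoint hypersurfaces in a finite cover is a well-known technique; see Lubotzky [6] and Section 3 of [4]. The closest precedent for Proposition 4.1 is Lackenby's Theorem 6.1 in [4]. There, largeness is deduced from mod $p$ cocycles of small support and linear growth of mod $p$ homology, again by lifting the support to a cover. Abért, Jaikin-Zapirain and Nikolov [1] bound the rank of a subgroup, as we do, by counting the edges of the 2-cells that cross a cut.

What we add is the observation that the small character of Lubotzky and Weiss lifts to a real cocycle, which can be rounded to an *integral* cocycle of small support. For an integral cocycle, the lifting argument works with an arbitrary finite quotient, and it produces a free quotient of $K$ itself.

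The consequences of Theorems 1.1 and 1.2 include the theorem of Baumslag and Pride [2] on groups of deficiency at least two (see [3]), and the profinite invariance of largeness among finitely presented groups [5]. These now rest on the argument below. We bypass, and do not reprove, the intermediate results of [3] about graphs of small width.

## 2. The easy implication

Here we prove the 'only if' part of Theorem 1.1, by the construction of [3]. Let $G_1$ have finite index $m$ in $G$, and let $\pi\colon G_1\to F$ be a surjection onto a non-abelian free group, necessarily of finite rank. Put $F_1=F$ and $F_{i+1}=[F_i,F_i]F_i^{\,i+1}$. These subgroups are characteristic and of finite index in $F$. By Schreier's formula, $F_i$ is free of rank

$$d_i=1+(d(F)-1)[F:F_i]>[F:F_i].$$

The groups $G_i=\pi^{-1}(F_i)$ are normal in $G_1$. They satisfy $[G:G_i]=m[F:F_i]$ and $G_i/G_{i+1}\cong(\mathbb Z/(i+1)\mathbb Z)^{d_i}$. This gives (i), and (ii) and (iii) follow from

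$$\frac{\log[G_i:G_{i+1}]}{[G:G_i]}>\frac{\log(i+1)}{m},\qquad \frac{d(G_i/G_{i+1})}{[G:G_i]}>\frac1m .$$

## 3. Cocycles with small support

Let $X$ be a connected 2-complex. Label its oriented edges by elements of a group $F$, with reversed edges receiving inverse labels. If the product of the labels around every 2-cell is trivial, then reading labels along based loops defines a homomorphism $\pi_1X\to F$. Every homomorphism arises in this way, from a labelling that is trivial on a maximal tree. When $F$ is abelian, such a labelling is a *cocycle*, and we write it additively.

We call a cocycle $c$ *essential* if it is non-zero on some loop. A set $E$ of edges *carries* $c$ if, for every edge $e$ with $c(e)\neq0$, the set $E$ contains $e$ and all the edges of every 2-cell that runs over $e$.

Fix $G=\langle S\mid R\rangle$ and $r$ as in Theorem 1.3. For a finite index subgroup $H$, let $C_H$ be the corresponding based cover of the presentation 2-complex. It has $[G:H]$ vertices, each of which is the initial vertex of exactly $|S|$ edges. Its 2-cells have boundary length at most $r$.

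Throughout this section, $H\trianglerighteq J$ are finite index subgroups of $G$ with $H/J$ abelian, and $n$ is an integer such that

$$n\ge r\qquad\text{and}\qquad [H:J]>n^{|S|[G:H]}.$$

**Lemma 3.1.** *There is a real cocycle $\theta$ on $C_H$, with $|\theta(e)|<1/n$ for every edge $e$, whose associated homomorphism $\psi\colon H\to\mathbb R$ satisfies $0\ne\psi(J)\subseteq\mathbb Z$.*

*Proof.* There are $[H:J]$ homomorphisms $H\to\mathbb R/\mathbb Z$ that vanish on $J$. Represent each by a cocycle on $C_H$, and regard this cocycle as a point of the cube $[0,1)^{|S|[G:H]}$, which has one coordinate for each edge. Divide the cube into $n^{|S|[G:H]}$ half-open boxes of side $1/n$. Two of the homomorphisms give points in the same box. Let $\theta$ be the difference of these points.

Then $|\theta(e)|<1/n$ for all $e$. Modulo $\mathbb Z$, the labelling $\theta$ is a cocycle representing a non-zero homomorphism $\chi\colon H\to\mathbb R/\mathbb Z$ that vanishes on $J$. So the sum of $\theta$ around a 2-cell is an integer. Its absolute value is less than $r/n\le1$, and hence it is zero. Thus $\theta$ is a real cocycle.

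The associated homomorphism $\psi$ lifts $\chi$, so $\psi\neq0$ and $\psi(J)\subseteq\mathbb Z$. Finally, $\psi(J)\ne0$, because $H/J$ is finite and $\mathbb R$ is torsion-free. $\square$

On $C_J$, the cocycle $\theta$ defines a slowly varying map to the circle. We now cut the circle at a point.

**Proposition 3.2.** *The complex $C_J$ has an essential integral cocycle that is carried by a set of at most $2r|S|[G:J]/n$ edges.*

*Proof.* Pull $\theta$ back to $C_J$, keeping the same name. It is essential there, and takes integer values on loops. Summing it along paths from the basepoint therefore gives a function $f$ from the vertices of $C_J$ to $\mathbb R/\mathbb Z$ such that

$$f(v)-f(u)\equiv\theta(e)\pmod{\mathbb Z}$$

for every edge $e$ from $u$ to $v$.

Call a vertex $v$ *marked* if $f(v)$ is at distance less than $r/n$ from $0$. We are free to add a constant to $f$. If the constant is chosen uniformly at random, each vertex is marked with probability at most $2r/n$. So we may arrange that at most $2r[G:J]/n$ vertices are marked. Let $E$ be the set of edges whose initial vertex is marked. Then $|E|\le 2r|S|[G:J]/n$.

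Let $\bar f(v)\in[0,1)$ represent $f(v)$. For an edge $e$ from $u$ to $v$, define

$$c(e)=\theta(e)+\bar f(u)-\bar f(v).$$

This is an integer. Since $c$ and $\theta$ agree on all loops, $c$ is an essential cocycle.

Suppose that $c(e)\ne0$. Then $\bar f(u)+\theta(e)=\bar f(v)+c(e)$ lies outside $[0,1)$, so $f(u)$ is at distance less than $1/n$ from $0$. In particular, $u$ is marked and $e\in E$. Any vertex of a 2-cell that runs over $e$ is joined to $u$ by a path of at most $r-1$ edges, and $f$ changes by less than $1/n$ along each edge. So every such vertex is marked, and all the edges of the 2-cell lie in $E$. Hence $E$ carries $c$. $\square$

## 4. Proof of the main theorem

The remaining step applies to any finite 2-complex.

**Proposition 4.1.** *Let $X$ be a finite connected 2-complex, with an essential integral cocycle $c$ carried by a set $E$. Let $K$ be a finite index normal subgroup of $\pi_1X$, and put $Q=\pi_1X/K$. If $d(Q)>|E|+1$, then $K$ has a non-abelian free quotient.*

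*Proof.* Choose a maximal tree $T$ in $X$. The based loops determined by the edges outside $T$ generate $\pi_1X$, so $c$ is non-zero on one of them. Call this loop $\gamma$, and the corresponding edge $e_0$. The graph

$$Z=T\cup E\cup e_0$$

is connected and contains $\gamma$. Its fundamental group has rank at most $|E|+1$, so the image of $\pi_1Z$ in $Q$ is a proper subgroup.

Let $p\colon\tilde X\to X$ be the cover corresponding to $K$. The components $Z_1,\dots,Z_k$ of $p^{-1}(Z)$ correspond to the cosets of this subgroup, so $k\ge2$. Let $F$ be the free group on $a_1,\dots,a_k$. Give each oriented edge $e$ of $Z_j$ the label

$$a_j^{\,c(p(e))},$$

and give all other edges of $\tilde X$ the label $1$.

Consider a 2-cell $D$ of $\tilde X$. If $c$ vanishes on every edge of $p(D)$, then all the labels around $D$ are trivial. Otherwise the boundary of $p(D)$ lies in $Z$, because $E$ carries $c$. The boundary of $D$ is connected, so it lies in a single $Z_j$. The product of its labels is then $a_j^{\,c(\partial p(D))}=1$. The labelling therefore defines a homomorphism $\phi\colon K\to F$.

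Each lift of $\gamma^{|Q|}$ is a loop, and each $Z_j$ contains such a lift. Hence, for every $j$, the group $\phi(K)$ contains a conjugate of $a_j^{\,|Q|c(\gamma)}$. These $k$ elements are linearly independent in the abelianisation of $F$, so $\phi(K)$ is not cyclic. Being a subgroup of a free group, $\phi(K)$ is free, and it is the required quotient. $\square$

*Proof of Theorem 1.3.* As $C_J$ has $|S|[G:J]$ edges, we have $d(J/K)\le|S|[G:J]$. The second inequality of the theorem therefore forces $n>2r$, and Proposition 3.2 applies. It gives an essential integral cocycle on $C_J$, carried by a set $E$ with

$$|E|+1\le \frac{2r|S|[G:J]}{n}+1<d(J/K).$$

Now apply Proposition 4.1 with $X=C_J$. $\square$

*Proof of Theorem 1.2.* Fix a finite presentation $\langle S\mid R\rangle$ of $G$, and a bound $r\geq1$ on the lengths of its relators. By (iii), there is an $\varepsilon>0$ such that $d(J_i/K_i)>2\varepsilon[G:J_i]$ for infinitely many $i$. Fix a positive integer $n\ge 2r|S|/\varepsilon$. By (ii), all sufficiently large $i$ satisfy

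$$[H_i:J_i]>n^{|S|[G:H_i]}\qquad\text{and}\qquad [G:J_i]\geq[H_i:J_i]\ge1/\varepsilon .$$

For infinitely many of these $i$, we also have

$$1+\frac{2r|S|[G:J_i]}{n}\le2\varepsilon[G:J_i]<d(J_i/K_i),$$

and Theorem 1.3 shows that $K_i$ has a non-abelian free quotient. $\square$

Together with Section 2, this completes the proof of Theorem 1.1.

**Remark 4.2.** Theorem 1.3 also contains the explicit criterion given as Theorem 4.2 of [3]. Let $L\geq1$ be the total length of the relators, and put $n=\lfloor([H:J]-1)^{1/(|S|[G:H])}\rfloor$. The hypothesis of that criterion gives $d(J/K)>48L|S|[G:J]/n$ and $d(J/K)>24$, and these imply our inequality with $r=L$. Here we have restored the factor $[G:J]$. It is absent from the statement in the arXiv version of [3], but is needed there to obtain inequality (2).

## 5. Subgroups with infinite abelianisation

Lackenby also proves that conditions (i) and (ii) of Theorem 1.1, without (iii), yield a finite index subgroup with infinite abelianisation. He deduces this from the following bound (Proposition 6.1 of [3]), which he establishes by a separate volume estimate. It is a special case of Lemma 3.1.

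**Corollary 5.1.** *Let $G=\langle S\mid R\rangle$ and $r$ be as in Theorem 1.3. If a finite index subgroup $H$ of $G$ has finite abelianisation, then $|H/[H,H]|\le r^{|S|[G:H]}$.*

*Proof.* Otherwise Lemma 3.1, with $J=[H,H]$ and $n=r$, gives a homomorphism $H\to\mathbb R$ that is non-zero on $[H,H]$, which is impossible. $\square$
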